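\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\bE}{\mathbf E}
\newcommand{\bP}{\mathbf P}
\newcommand{\cT}{\mathcal T}
\newcommand{\cL}{\mathcal L}
\newcommand{\cI}{\mathcal I}
\newcommand{\eps}{\varepsilon}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\jb}[1]{\langle #1\rangle}

\begin{document}

\title{Well-posedness of the stochastic vector advection equation\\ for velocity fields of finite energy}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
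We study a passive vector field driven by a divergence free velocity and by a nondegenerate, infinite dimensional transport noise. If the velocity is merely square integrable, we prove that the regularized solutions converge and that bounded weak solutions are pathwise unique, in every dimension. The exponent $2$ is optimal both in space and in time. We also find the exact range of exponents for which square integrable weak solutions exist.
\end{abstract}

\section{Introduction}

The subject of this paper is the linear equation
\begin{equation}\label{eq}
dB+[v,B]\,dt+\sum_{k=1}^\infty[\sigma_k,B]\circ dW^k_t=0,\qquad [w,B]=w\cdot\nabla B-B\cdot\nabla w ,
\end{equation}
on a time interval $[0,T]$, in dimension $d\ge2$. The fields $v(t,x)$ and $\sigma_k(x)$ are deterministic and divergence free, and the $W^k$ are independent Brownian motions with respect to a filtration $(\mathcal F_t)$ on $(\Omega,\mathcal F,P)$. One may think of $B$ as a magnetic field frozen into a random fluid with mean velocity $v$.

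Flandoli and Olivera \cite{FO} treated a nondegenerate noise and $v\in L^\infty_tL^p_x$ with $d<p<\infty$. They proved existence of a weak solution. They also proved uniqueness among the solutions that are adapted to the Brownian filtration and \emph{quasiregular}, which means that their expectations against stochastic exponentials solve a parabolic system in the energy class. As they point out, this is weaker than pathwise uniqueness.

We keep their assumptions on the noise and ask how far the assumption on $v$ can be lowered. It turns out that uniqueness and existence of weak solutions have different thresholds.

\begin{itemize}
\item[i)] If $v\in L^2_tL^p_x$ for some $p\in[2,\infty)$, in particular if $v$ has finite energy, the solutions of the regularized equations converge in measure to a limit given by the Cauchy formula. Every locally bounded weak solution, on any filtration, equals this limit. Hence pathwise uniqueness holds, under a condition that does not involve the dimension.
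\item[ii)] Suppose also that $v$ satisfies the Ladyzhenskaya--Prodi--Serrin condition
\begin{equation}\label{LPS}
v\in L^{q_1}_tL^{p_1}_x,\qquad \frac2{q_1}+\frac d{p_1}\le1,\qquad d<p_1\le\infty .
\end{equation}
Then, for bounded data, the limit is a weak solution, and it is the only one. Neither quasiregularity nor adaptedness to the Brownian filtration is required.
\item[iii)] Both ranges are optimal. For $d\ge3$, uniqueness of bounded solutions fails as soon as one of the two exponents of $v$ is below $2$. Existence in mean square fails for all exponents outside \eqref{LPS}, including $L^\infty_tL^d_x$.
\end{itemize}

Some history may help to place these results. Equation \eqref{eq} with a H\"older drift was studied in \cite{FMN,BT}, following the work \cite{FGP} on scalar transport. For drifts without regularity in dimension $d\ge2$, pathwise uniqueness has to our knowledge been confined to subcritical and critical classes such as \eqref{LPS}, even for scalar equations and for the equation of characteristics; see \cite{KR,BFGM,RZ}. The most recent result of this kind is due to Luo and Zhao \cite{LZ}, who allow multiplicative noise and drifts with a small form bound. They also show that a divergence free drift in $L^\infty_tL^d_x$ may admit no strong solution from a given point. Beyond the critical classes, incompressibility was known to give well-posedness in law for initial laws with a density \cite{HZ,GP}, and uniqueness of quasiregular scalar solutions for locally square integrable drifts \cite{FNO}. Such statements concern the motion of one particle and do not imply pathwise uniqueness, as the examples of \cite{HR} show. Nonuniqueness of unbounded scalar solutions was obtained in \cite{MSc}. Thus i) appears to be new also for the scalar equation and for the characteristics; see Corollary \ref{cor}.

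There are two main steps. The first bounds the logarithm of the stretching of the flow by the kinetic energy of $v$. It combines the forward--backward martingale decomposition of \cite{LyZ,FPS} with logarithmic functionals in the style of Crippa and De Lellis \cite{CD}. The cost of reversing time is an entropy, which is itself logarithmic and can be absorbed. This step was suggested by the relations between Lyapunov exponents, entropy and Fisher information in \cite{Ba,BBP}. The second step replaces the commutator lemma of \cite{DL}. We average a weak solution over a small ellipsoid which moves and deforms with the flow, and we remove the rough part of $v$ with a corrector of Zvonkin type \cite{Zv}. Part ii) adapts the moment and duality methods of \cite{FGP,BFGM,FO}.

Section \ref{s:main} contains the definitions and statements, and Section \ref{s:prelim} some preliminary tools. Existence is proved in Section \ref{s:ex} and uniqueness in Section \ref{s:un}. The counterexamples are in Section \ref{s:ce}.

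\section{Main results}\label{s:main}

We work on $D=\R^{d-d_0}\times\T^{d_0}$, where $0\le d_0\le d$ and $\T=\R/\mathbb Z$. Functions and flows on $D$ are lifted to $\R^d$ when convenient. We write $\jb x=(1+|x|^2)^{1/2}$; for a point $x\in D$, the norm $|x|$ refers to the nonperiodic coordinates. The norm of $L^q_tL^p_x=L^q(0,T;L^p(D))$ is $\|\cdot\|_{q,p}$, and $(f,g)=\int_Df\cdot g\,dx$. We set $(\nabla w)^{ij}=\partial_jw^i$ and sum over repeated indices $i,j$. Families indexed by $k$ are measured in $\ell^2$. Convergence \emph{in measure} means convergence in $P\otimes dx$-measure on $\Omega\times K$ for every compact $K$. Finally, $\rho$ is an even smooth probability density supported in the unit ball, and $\rho_\delta=\delta^{-d}\rho(\cdot/\delta)$.

\subsection{Assumptions on the noise}

As in \cite{FO}, the fields $\sigma_k\in C^2$ are divergence free, $\sum_k|\sigma_k(x)|^2<\infty$, and
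\begin{equation}\label{noise}
Q(x,y):=\sum_k\sigma_k(x)\otimes\sigma_k(y)\in C^2_b,\qquad a(x):=Q(x,x)\ge\nu\,\mathrm{Id},\quad \nu>0 .
\end{equation}
Scalar products of difference quotients of $\sigma=(\sigma_k)$ are second difference quotients of $Q$, so $\sigma\in C^1_b(D;\ell^2)$. We set
\[
c=\tfrac12\sum_k\sigma_k\cdot\nabla\sigma_k=\tfrac12\dv a\in C^1_b,\qquad L=\tfrac12\dv(a\nabla\,\cdot\,).
\]
The mollified noise $\sigma^\delta=\sigma*\rho_\delta$ has covariance $Q*(\rho_\delta\otimes\rho_\delta)$. We only use small $\delta$, so that \eqref{noise} holds for it with uniform constants. Moreover
\begin{equation}\label{moll}
|\sigma^\delta-\sigma|+|c^\delta-c|\le C\delta,\qquad |\nabla^2\sigma^\delta|+|\nabla^2c^\delta|\le C/\delta,
\end{equation}
and $(\nabla\sigma^\delta,\nabla c^\delta)\to(\nabla\sigma,\nabla c)$ boundedly and locally uniformly.

\subsection{It\^o formulation}

For a vector field $w$ and a test field $\phi$ put
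\[
(\cT_w\phi)_i=w^j(\partial_j\phi_i-\partial_i\phi_j),\qquad
\cL_w\phi=w\cdot\nabla\phi+(\nabla w)^T\phi=\cT_w\phi+\nabla(w\cdot\phi).
\]
If $w$ and $B$ are smooth and divergence free, then $([w,B],\phi)=-(B,\cT_w\phi)$. We write $\equiv$ for equality up to the gradient of a compactly supported function. Such gradients vanish when paired with $B$. We have $\cT_w\phi\equiv\cL_w\phi$ and
\begin{equation}\label{second}
\tfrac12\sum_k\cT_{\sigma_k}^2\phi\equiv\cL_c\phi+\sum_k\Big(\tfrac12\nabla^2\phi(\sigma_k,\sigma_k)+(\nabla\sigma_k)^T(\sigma_k\cdot\nabla\phi)\Big).
\end{equation}
Indeed, for finitely many $k$ the right side equals $\frac12\sum_k\cL^2_{\sigma_k}\phi$, and the relation passes to the limit in the sense of distributions.

\begin{definition}
Let $B_0\in L^2_{loc}$ be divergence free. A \emph{weak solution} of \eqref{eq} is an $(\mathcal F_t)$-progressively measurable, divergence free field $B$, with paths in $L^2(0,T;L^2_{loc})$, such that for every $\phi\in C_c^\infty(D;\R^d)$ and a.e.\ $(\omega,t)$
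\begin{equation}\label{weak}
(B_t,\phi)=(B_0,\phi)+\int_0^t\Big(B_s,\cT_v\phi+\tfrac12\sum_k\cT^2_{\sigma_k}\phi\Big)ds+\sum_k\int_0^t(B_s,\cT_{\sigma_k}\phi)\,dW^k_s .
\end{equation}
\end{definition}

No moments and no growth condition at infinity are imposed. The solutions of \cite{FO} are weak solutions in this sense. For bounded $B$ the definition makes sense for all $v\in L^1_{loc}$.

\subsection{Lagrangian solutions and statements}

Our basic assumption is
\begin{equation}\label{V}
v\in L^2_tL^p_x\quad\text{for some }p\in[2,\infty),\qquad \dv v=0 .
\end{equation}
A \emph{regularization} is a sequence $(v^n,\sigma^{\delta_n})$ with $\delta_n\to0$, where the fields $v^n\in C_b^\infty([0,T]\times D)$ are divergence free and $\|v^n-v\|_{2,p}\to0$. For these coefficients the equation of characteristics
\begin{equation}\label{sde}
dX_t=(v+c)(t,X_t)\,dt+\sum_k\sigma_k(X_t)\,dW^k_t
\end{equation}
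generates a flow $\Phi^n_t$ of smooth volume preserving diffeomorphisms \cite{Ku}. With $J^n_t=\nabla\Phi^n_t$, the classical solution with smooth datum $B^n_0$ is $B^n_t=(J^n_tB^n_0)\circ(\Phi^n_t)^{-1}$.

\begin{theorem}[Existence and stability]\label{t:ex}
Assume \eqref{noise} and \eqref{V}. There is a pair $(\Phi_t(x),J_t(x))$, continuous in $t$ and adapted to the Brownian filtration, such that for every regularization
\[
\sup_{t\le T}\big(|\Phi^n_t-\Phi_t|+|J^n_t-J_t|\big)\to0\quad\text{in measure}.
\]
In the same sense, $(\Phi,J)$ depends continuously on $v\in L^2_tL^p_x$. For a.e.\ $x$ the process $\Phi_t(x)$ solves \eqref{sde}, $\det J_t=1$, and
\begin{equation}\label{log}
\int_D\E\sup_{t\le T}\log|J_t(x)|\;\jb x^{-d-1}dx\le C\big(1+\|v\|_{2,p}^2\big).
\end{equation}
For each $t$, almost surely, $\Phi_t$ preserves volume and is invertible up to null sets. If $B^n_0\to B_0$ locally in measure, then $B^n_t$ converges in measure to
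\begin{equation}\label{cauchy}
B_t=(J_tB_0)\circ\Phi_t^{-1}.
\end{equation}
\end{theorem}

We call \eqref{cauchy} the \emph{Lagrangian solution}.

\begin{theorem}[Pathwise uniqueness]\label{t:un}
Assume \eqref{noise}, and let $v\in L^q_tL^p_x$ be divergence free, with $p,q\in[2,\infty)$. Define $\bar p,\bar q\in(2,\infty]$ by
\[
\frac1p+\frac1{\bar p}=\frac1q+\frac1{\bar q}=\frac12 .
\]
Then every weak solution with paths in $L^{\bar q}(0,T;L^{\bar p}_{loc})$ equals the Lagrangian solution. In particular, under \eqref{V}, two weak solutions with locally bounded paths and the same datum coincide.
\end{theorem}

\begin{theorem}[The Ladyzhenskaya--Prodi--Serrin range]\label{t:lps}
Assume \eqref{noise}, \eqref{V} and \eqref{LPS}. Then every weak solution equals the Lagrangian solution. If $B_0\in L^\infty$ is divergence free, the Lagrangian solution is a weak solution, and $\sup_t\E\int_K|B_t|^mdx<\infty$ for every compact $K$ and every $m<\infty$.
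\end{theorem}

Note that \eqref{LPS} implies \eqref{V} for divergence free $v$ when $p_1<\infty$ or $D=\T^d$.

\begin{theorem}[Sharpness]\label{t:ce}
Let $D=\T^d$, and let $\sigma_k=e_k$ for $k\le d$ and $\sigma_k=0$ for $k>d$. There are divergence free fields $v$ with the following properties.
\begin{itemize}
\item[(a)] For $d\ge3$, two different bounded weak solutions have the same datum. One can take $v\in\bigcap_{q<2}L^q_tL^\infty_x$, or $v\in\bigcap_{p<2}L^\infty_tL^p_x$.
\item[(b)] For $d\ge4$, $v\in L^2_tL^2_x$ and two different weak solutions in $\bigcap_{m<\infty}L^m(\Omega\times[0,T]\times D)$ have the same bounded datum.
\item[(c)] For $d\ge2$, $v$ belongs to $L^\infty_tL^d_x$ and to every $L^q_tL^p_x$ with $2/q+d/p>1$, and there is no weak solution in $L^2(\Omega\times[0,T]\times D)$ with $B_0=e_1$.
\end{itemize}
\end{theorem}

Thus, for this noise and $d\ge3$, bounded solutions are unique for all divergence free $v\in L^q_tL^p_x$ if and only if $\min(p,q)\ge2$. Mean square solutions exist for all such $v$ and all bounded data if and only if $p>d$ and $2/q+d/p\le1$.

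\begin{corollary}\label{cor}
Assume \eqref{noise} and \eqref{V}.
\begin{itemize}
\item[(a)] For $\theta_0\in L^\infty$, the field $\theta_0\circ\Phi_t^{-1}$ is the only weak solution with locally bounded paths of
\begin{equation}\label{scalar}
d\theta+v\cdot\nabla\theta\,dt+\sum_k\sigma_k\cdot\nabla\theta\circ dW^k_t=0 .
\end{equation}
\item[(b)] If $Y_0$ is $\mathcal F_0$-measurable and has a bounded density, then $\Phi_t(Y_0)$ is the only adapted solution of \eqref{sde} from $Y_0$ whose time marginals have uniformly bounded densities.
\end{itemize}
\end{corollary}

\begin{remark}
Under \eqref{V} alone we do not claim that the Lagrangian solution is a weak solution; compare Theorem \ref{t:ce}(c). Theorem \ref{t:ce}(b) shows that for $p=q=2$ and $d\ge4$ boundedness cannot be replaced by any finite integrability in Theorem \ref{t:un}. We leave this open for $d=3$, and we do not claim that $\bar p,\bar q$ are optimal for other $p,q$. The relation between $p$ and $\bar p$ is the one that appears for advection--diffusion in \cite{BCC}.
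\end{remark}

\section{Preliminaries on time reversal and parabolic estimates}\label{s:prelim}

\subsection{An entropy inequality}

Let $\zeta_t$ be a stochastic flow of volume preserving diffeomorphisms of $D\times\R^n$, generated by an equation with smooth coefficients and diffusion fields $\Sigma=(\Sigma_k)$. Choose the initial point $\zeta_0$ with a positive probability density $\pi$; that is, work under $\bP=P\otimes\pi$.

\begin{lemma}\label{l:ent}
Let $H=\bE\log\big(\pi(\zeta_0)/\pi(\zeta_T)\big)$, and let $G=(G_k)$ be a smooth function of $(t,\zeta)$ with values in $\ell^2$. For every $\lambda>0$,
\[
\bE\sup_{t\le T}\Big|\int_0^t\sum_k(\Sigma_k\cdot\nabla G_k)(s,\zeta_s)\,ds\Big|\le3\lambda\,\bE\int_0^T|G(s,\zeta_s)|^2ds+\frac{2H+4}\lambda .
\]
\end{lemma}

\begin{proof}
By Fatou's lemma we may assume that only finitely many $G_k$ are nonzero. Put $d\hat\bP=\frac{\pi(\zeta_T)}{\pi(\zeta_0)}d\bP$. Since the flow preserves volume, $\hat\bP$ is a probability measure under which $(\omega,\zeta_T)$ has law $P\otimes\pi$. The relative entropy of $\bP$ with respect to $\hat\bP$ is $H$.

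By the flow property, $\zeta_t$ is a function of $\zeta_T$ and of the increments of $W$ on $[t,T]$. Hence the backward It\^o integral $\hat M_t=\sum_k\int_t^TG_k(s,\zeta_s)\,\hat dW^k_s$ is a continuous backward local martingale under $\hat\bP$. Its total bracket is $\Gamma=\int_0^T|G(s,\zeta_s)|^2ds$. It is the limit of Riemann sums with right endpoints, in probability for both of the equivalent measures. Left endpoints on $[0,t]$ give the forward integral $M_t$. The difference of the two sums converges to the covariation $\sum_k[G_k(\cdot,\zeta),W^k]_t$, which is the integral in the statement. This integral therefore equals $\hat M_0-\hat M_t-M_t$.

Let $S=\sup_t|\hat M_t|-\lambda\Gamma$. The exponential martingale inequality gives $\hat\bP(S>r)\le2e^{-2\lambda r}$, so $\hat\bE e^{\lambda S}\le3$. Jensen's inequality yields $\lambda\bE S\le H+\log3$, that is,
\[
\bE\sup_t|\hat M_t|\le\lambda\bE\Gamma+(H+\log3)/\lambda .
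\]
The same bound holds for $M$ without $H$. Adding the three terms proves the lemma.
\end{proof}

\subsection{Classical facts}

We use three standard results.

\smallskip\noindent\textbf{(F1)} Let $S_n:D\to D$ satisfy $|S_n^{-1}(A)|\le|A|$ for all Borel sets $A$. If $S_n\to S$ and $f_n\to f$ locally in measure, then $|S^{-1}(A)|\le|A|$ and $f_n\circ S_n\to f\circ S$ locally in measure. This follows from Fatou's lemma and Lusin's theorem.

\smallskip\noindent\textbf{(F2)} The maximal operator $\mathcal M$ is bounded on $L^p(D)$ for $p>1$. For smooth $f$,
\[
|f(x)-f(y)|\le C|x-y|\big(\mathcal M|\nabla f|(x)+\mathcal M|\nabla f|(y)\big);
\]
see for instance \cite{CD}.

\smallskip\noindent\textbf{(F3)} Let $1<p,q<\infty$. The operator $L$ generates a symmetric Markov semigroup, and $1-L$ is an isomorphism from $W^{2,p}$ onto $L^p$. By maximal regularity \cite{La,Do}, the solution of $\partial_tg+Lg=-R$, $g(T)=0$, satisfies
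\[
\|\partial_tg\|_{q,p}+\|g\|_{L^q_tW^{2,p}_x}\le C\|R\|_{q,p},\qquad \|g\|_{q,p}\le C\|R\|_{L^q_tW^{-2,p}_x}.
\]
The second bound follows from the first, applied to $(1-L)^{-1}R$, and duality.

\section{Existence}\label{s:ex}

We first compare two regularized flows started at nearby random points. This shows that regularizations are Cauchy sequences. We then add moment bounds under \eqref{LPS}.

\subsection{Estimates on two regularized flows}

In this subsection $(u,\sigma)$ and $(u',\sigma')$ denote two terms of a regularization, and a prime marks the objects attached to the second. Let $\eps,\kappa\in(0,1]$ and assume
\begin{equation}\label{close}
\|u-u'\|_{2,p}+\|\sigma-\sigma'\|_\infty+\|c-c'\|_\infty\le\eps .
\end{equation}
For $\zeta=(x,z,\Xi)\in D\times\R^d\times\R^{2d}$, with $\Xi=(\xi,\eta)$, put $x'=x+\eps z$ and
\[
X_t=\Phi_t(x),\quad X'_t=\Phi'_t(x'),\quad \xi_t=J_t(x)\xi,\quad \xi'_t=J'_t(x')(\xi+\kappa\eta),
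\]
\[
Z_t=\frac{X_t'-X_t}\eps,\qquad \Xi_t=\Big(\xi_t,\frac{\xi'_t-\xi_t}\kappa\Big),\qquad \zeta_t=(X_t,Z_t,\Xi_t).
\]
Up to a linear change of variables, $\zeta_t$ is the product of two tangent flows. It therefore preserves volume. We take $\pi$ proportional to $\jb x^{-d-1}\jb z^{-d-1}\jb\Xi^{-2d-1}$. The laws of $X_t$ and $X'_t$ then have densities bounded by a constant, so that for every function $h$
\begin{equation}\label{occ}
\bE\int_0^T\big(|h(t,X_t)|^2+|h(t,X'_t)|^2\big)dt\le C\|h\|^2_{2,p}.
\end{equation}
In particular $\bE\sup_t|X_t-x|\le CV$, where $V=1+\|u\|_{2,p}$, and likewise for $X'$.

Let $\alpha_k=a^{-1}\sigma_k$, so that $\sum_k\alpha^j_k\,\sigma_k\cdot\nabla=\partial_j$. Let $\beta=\sum_k\sigma_k\cdot\nabla\alpha_k$, which is bounded, and set
\[
f=(u\otimes\alpha,\ u\otimes\beta,\ \nabla\sigma,\ \nabla c),\qquad
\mathfrak e=\bE\int_0^T|f(t,X_t)-f'(t,X'_t)|^2dt\le CV^2 .
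\]
Finally let $\ell(y)=\log\jb y$. Note that $|\nabla\ell|\le\jb y^{-1}$ and $|\nabla^2\ell|\le C\jb y^{-2}$.

\begin{proposition}\label{p:key}
With $C$ depending only on $D,p,T$ and the constants in \eqref{noise},
\[
\bE\sup_{t\le T}\big(\ell(Z_t)+\ell(\Xi_t)\big)\le C\big(V^2+\kappa^{-2}\mathfrak e\big).
\]
\end{proposition}

\begin{proof}
\emph{Step 1. It\^o's formula.} For a pair of matrix fields $A,A'$ write
\[
\mathsf S[A]=\begin{pmatrix}A(x)&0\\ \kappa^{-1}(A'(x')-A(x))&A'(x')\end{pmatrix}.
\]
Then $d\Xi=\mathsf S[\nabla u+\nabla c]\,\Xi\,dt+\sum_k\mathsf S[\nabla\sigma_k]\,\Xi\,dW^k$, and the diffusion fields of $\zeta_t$ are
\[
\Sigma_k=\big(\sigma_k(x),\ \eps^{-1}(\sigma_k'(x')-\sigma_k(x)),\ \mathsf S[\nabla\sigma_k]\,\Xi\big).
\]
By \eqref{close},
\begin{equation}\label{lip}
|\sigma'(x')-\sigma(x)|+|c'(x')-c(x)|\le C\eps\jb z .
\end{equation}
Let $w=(1-\Delta)^{-1}u$ and $g=\mathcal M(|\nabla w|+|\nabla^2w|)$, so that $\|g\|_{2,p}\le CV$. Put
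\[
\Lambda=1+g(x)+g(x')+\eps^{-1}|u-u'|(x')+|f(x)|+|f'(x')|+\kappa^{-1}|f(x)-f'(x')| .
\]
By \eqref{close} and \eqref{occ},
\begin{equation}\label{Lam}
\bE\int_0^T\Lambda(t,\zeta_t)^2dt\le C(V^2+\kappa^{-2}\mathfrak e).
\end{equation}
By It\^o's formula and \eqref{lip}, the process $\ell(Z_t)+\ell(\Xi_t)$ has diffusion coefficient $O(\Lambda)$ and drift $F^1+F^2+O(\Lambda^2)$, where
\[
F^1=\eps^{-1}\nabla\ell(z)\cdot(u(x')-u(x)),\qquad F^2=\nabla\ell(\Xi)\cdot\mathsf S[\nabla u]\,\Xi .
\]

\emph{Step 2. The singular terms are derivatives along the noise.} Define
\[
G^1_k=-\eps^{-1}\alpha^j_k(x)\,\nabla\ell(z)\cdot\big(\partial_jw(x')-\partial_jw(x)\big),\qquad
G^2_k=\nabla\ell(\Xi)\cdot\mathsf S[u\otimes\alpha_k]\,\Xi .
\]
By (F2), the increments of $w$ and $\nabla w$ between $x$ and $x'$ are $O(\eps|z|\Lambda)$. Hence $|G^1|+|G^2|\le C\Lambda$.

In $\sum_k\Sigma_k\cdot\nabla G^1_k$, the derivatives that fall on $\alpha_k$ or on $\nabla\ell$ contribute $O(\Lambda)$, by \eqref{lip}. For the others, \eqref{lip} gives
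\[
\sum_k\alpha^j_k(x)\big(\sigma'_k(x')\cdot\nabla\partial_jw(x')-\sigma_k(x)\cdot\nabla\partial_jw(x)\big)=\Delta w(x')-\Delta w(x)+O(\eps\jb z\Lambda).
\]
Since $-\Delta w=u-w$, we obtain $\sum_k\Sigma_k\cdot\nabla G^1_k=F^1+O(\Lambda)$.

In $\sum_k\Sigma_k\cdot\nabla G^2_k$, the derivatives in $\Xi$ contribute $O(\Lambda^2)$. Moreover
\[
\sum_k\Sigma_k\cdot\nabla\,\mathsf S[u\otimes\alpha_k]=\mathsf S\Big[\sum_k\sigma_k\cdot\nabla(u\otimes\alpha_k)\Big]=\mathsf S[\nabla u]+\mathsf S[u\otimes\beta].
\]
Thus $\sum_k\Sigma_k\cdot\nabla G^2_k=F^2+O(\Lambda^2)$.

\emph{Step 3. Absorption of the entropy.} Let $Y$ be the expectation to be estimated. It is finite because the coefficients are in $C_b^\infty$. By the choice of $\pi$,
\[
H\le C\big(1+\bE\ell(X_T)+Y\big)\le C(V+Y).
\]
Lemma \ref{l:ent} with $G=G^1+G^2$, Doob's inequality and \eqref{Lam} give
\[
Y\le C(1+\lambda)(V^2+\kappa^{-2}\mathfrak e)+C\lambda^{-1}(V+Y).
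\]
It suffices to take $\lambda=2C$.
\end{proof}

\subsection{Passage to the limit}

\begin{proof}[Proof of Theorem \ref{t:ex}]
\emph{Step 1. Convergence.} Apply Proposition \ref{p:key} to the terms $n$ and $m$ of a regularization. For fixed $\eps$, condition \eqref{close} holds when $n,m$ are large. The choice $\kappa=1$ gives
\begin{equation}\label{k1}
\bE\sup_t\big(\ell(Z_t)+\ell(\xi_t)\big)\le CV^2 .
\end{equation}
We claim that $\lim_{\eps\to0}\limsup_{n,m\to\infty}\mathfrak e=0$. The first two components of $f^n$ converge in $L^2_tL^p_x$, and the last two converge boundedly and locally uniformly. By \eqref{occ} and the tightness of $X,X'$, we may therefore replace $f^n$ and $f^m$ by one bounded continuous function, with an arbitrarily small error. The claim follows because $X'-X=\eps Z$ and $Z$ is tight by \eqref{k1}.

Given $\kappa$, choose $\eps\le\kappa$ so that $\mathfrak e\le\kappa^2$ for large $n,m$. For $r>1$, outside an event of probability $CV^2/\log r$ we then have
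\[
\sup_t\big(|\Phi^n_t(x)-X'_t|+|J^n_t(x)\xi-\xi'_t|\big)\le2\kappa r .
\]
The pair $(X',\xi')$ does not depend on $n$. Compare two values of $n$, taking first $r$ large and then $\kappa$ small. It follows that $(\Phi^n,J^n\xi)$ is Cauchy in $\bP$-probability for the supremum norm in $t$.

The vector $\xi$ is independent of $(\omega,x)$ and has a rotation invariant density. So there is $c_0>0$ such that, for every matrix $A$, $|A\xi|\ge c_0|A|$ with probability at least $1/2$. Hence $J^n$ is Cauchy as well, and \eqref{log} follows from \eqref{k1} and Fatou's lemma.

Interlacing two regularizations shows that the limit $(\Phi,J)$ does not depend on the choice. A diagonal argument then gives continuity in $v$. The argument used for $\mathfrak e$ also shows that $v^n(t,\Phi^n_t)\to v(t,\Phi_t)$ in $L^2(\bP\otimes dt)$, so $\Phi$ solves \eqref{sde}.

\emph{Step 2. Inverse maps.} Fix $t$. The map $\Psi^n=(\Phi^n_t)^{-1}$ is the time $t$ map of the flow with drift $-v^n(t-\cdot)$, noise $\sigma^{\delta_n}$ and Brownian motions $W_{t-\cdot}-W_t$; see \cite{Ku}. By Step 1 it converges in measure to some $\Psi$. Along a subsequence, (F1) applies almost surely. It shows that $\Phi_t\circ\Psi=\Psi\circ\Phi_t=\mathrm{id}$ a.e., and that preimages under both maps do not increase volume. Hence both maps preserve volume. Finally $(J^n_tB^n_0)\circ\Psi^n\to(J_tB_0)\circ\Psi$ in measure, again by (F1).
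\end{proof}

\subsection{Extra integrability under condition (\ref{LPS})}\label{ss:mom}

Here we follow the method of \cite{BFGM,FO}. We may assume $2/q_1+d/p_1=1$. Let $v^n$ be space-time mollifications of $v$. In this subsection $\Phi,J,B$ refer to the smooth coefficients $(v^n,\sigma^\delta)$, and constants do not depend on $n,\delta$.

Let $B_0\in C_b^\infty$, not necessarily divergence free, and let $m$ be even. The tensor $B^{\otimes m}$ is transported by the flow. Therefore $U=\E B^{\otimes m}$ solves a system
\[
\partial_tU+v^n\cdot\nabla U-\nabla v^n\star U=LU+b_1\star\nabla U+b_0\star U,
\]
where $\star$ denotes fixed bilinear maps. The coefficients $b_0,b_1$ are bounded, because second derivatives of the noise enter only through $\sum_k\sigma_k\cdot\nabla\nabla\sigma_k=2\nabla c-\sum_k(\nabla\sigma_k)^2$.

Put $\tilde U=\jb x^{-d}U$; if $B_0$ has compact support, $U$ decays rapidly and we put $\tilde U=\jb x^dU$ instead. In the energy estimate we integrate the derivative of $v^n$ by parts. For some $\nu_0>0$ this gives
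\[
\frac d{dt}\|\tilde U\|_2^2+2\nu_0\|\nabla\tilde U\|_2^2\le C\|(1+|v^n|)\tilde U\|_2^2\le\nu_0\|\nabla\tilde U\|_2^2+C\big(1+\|v^n(t)\|_{p_1}^{q_1}\big)\|\tilde U\|_2^2 .
\]
The last step uses $\|vh\|_2\le C\|v\|_{p_1}\|h\|_2^{1-d/p_1}\|h\|_{H^1}^{d/p_1}$ and Young's inequality. Gronwall's lemma bounds $\|\tilde U\|_2$, and $\E|B|^m\le C|U|$. Consequently, for compact $K$,
\begin{equation}\label{mom}
\sup_t\E\int_K|B_t|^mdx\le C\|B_0\|_\infty^m,\qquad \sup_t\E\int_K\big(|J_t|+|J_t^{-1}|\big)^mdx\le C .
\end{equation}
For the second bound, take $B_0$ compactly supported and equal to $e_i$ on $K$. Then $\int_K|J_te_i|^m\le\int_D|B_t|^m$, whose expectation is at most $C\|\tilde U\|_2$. Also $|J^{-1}|\le C|J|^{d-1}$.

Now take a bounded divergence free datum and mollify it. By \eqref{mom} and Theorem \ref{t:ex}, the classical solutions converge to the Lagrangian solution in every $L^m(\Omega\times[0,T]\times K)$. We can thus pass to the limit in \eqref{weak}. This proves the existence part of Theorem \ref{t:lps}.

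We shall also need the following fact: for a ball $K$,
\begin{equation}\label{tight}
\sup_{t\le T,\ x\in K}|\Phi_t(x)|\quad\text{is bounded in probability, uniformly in }n,\delta .
\end{equation}
Indeed, \eqref{sde} and preservation of volume give $\E\|\Phi_t-\Phi_s\|^m_{L^2(K)}\le C|t-s|^{m/2}$. With $\vartheta=1/(d+1)$ we have $\|h\|_{L^\infty(K)}\le C\|h\|_{L^2(K)}^\vartheta\|h\|_{W^{1,2d}(K)}^{1-\vartheta}$. By \eqref{mom} it follows that $\E\|\Phi_t-\Phi_s\|^m_{L^\infty(K)}\le C|t-s|^{\vartheta m/2}$, and Kolmogorov's criterion applies for large $m$.

\section{Uniqueness}\label{s:un}

\subsection{Proof of Theorem \ref{t:un}}

\emph{Step 0. A moving frame.} Let $\eps\to0$ along a sequence in $(0,1)$. Put $u=v*\rho_\eps$, with convolution in space only, and let $(X,M)$ be the pair that Theorem \ref{t:ex} associates with $u$. Then $(X,M)\to(\Phi,J)$ in measure as $\eps\to0$, uniformly in time. Since $u\in L^2(0,T;C^2_b)$, the usual stability estimates for Lipschitz coefficients show that, for a.e.\ initial point,
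\[
dX=(u+c)(X)\,dt+\sum_k\sigma_k(X)\,dW^k,\qquad dM=\nabla(u+c)(X)M\,dt+\sum_k\nabla\sigma_k(X)M\,dW^k .
\]
Fix $N$, and let $\tau$ be the minimum of $T$ and the first time at which $|X_t|+|M_t|\ge N$. We work on $\{t<\tau\}$, where $M$ stays in a compact set of matrices of determinant $1$. Put $K=\{y\in D:|y|\le2N\}$. Constants may depend on $N$ but not on $\eps$.

\medskip\emph{Step 1. It\^o's formula in the frame.} For a smooth vector valued function $\Theta(t,y,M,h)$, compactly supported in $h$, set
\[
\cI_t(\Theta)=\int_{\R^d}B_t(X_t+\eps h)\cdot\Theta(t,X_t+\eps h,M_t,h)\,dh .
\]
This is the pairing of $B_t$ with $y\mapsto\eps^{-d}\Theta(t,y,M_t,(y-X_t)/\eps)$. From now on $x$ stands for $y-\eps h$. With a field $w$ we associate the field
\[
\hat w=\big(w(y),\ \nabla w(x)M,\ \eps^{-1}(w(y)-w(x))\big)
\]
in the variables $(y,M,h)$, and $\hat\nabla$ denotes the gradient in these variables. Then
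\begin{equation}\label{ito}
d\cI_t(\Theta)=\cI_t\big(\partial_t\Theta+\mathcal A\Theta+\mathcal V\Theta\big)dt+\sum_k\cI_t(\mathcal D_{\sigma_k}\Theta)\,dW^k_t,
\end{equation}
where
\begin{align*}
\mathcal D_w\Theta&=\hat w\cdot\hat\nabla\Theta+\nabla w(y)^T\Theta,\\
\mathcal A\Theta&=\mathcal D_c\Theta+\sum_k\Big(\tfrac12\hat\nabla^2\Theta(\hat\sigma_k,\hat\sigma_k)+\nabla\sigma_k(y)^T(\hat\sigma_k\cdot\hat\nabla\Theta)\Big),\\
\mathcal V\Theta&=\big(\cT^y_{v(y)-u(x)}+\eps^{-1}\cT^h_{v(y)-u(x)}\big)\Theta+u(x)\cdot\nabla_y\Theta+(\nabla u(x)M)\cdot\nabla_M\Theta .
\end{align*}
The superscript on $\cT$ indicates the variable of differentiation.

To check \eqref{ito}, apply \eqref{weak}, \eqref{second} and the It\^o product rule to test fields $F(t,X_t,M_t)\phi(y)$, and approximate a general smooth field by sums of these. To obtain $\mathcal V$, split $v(y)=(v(y)-u(X_t))+u(X_t)$. The vector $u(X_t)$ is constant in space, so $\cT_{u(X_t)}\phi\equiv u(X_t)\cdot\nabla\phi$. The resulting derivative in $h$ cancels against the drift $u(X_t)$ of $X$.

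\medskip\emph{Step 2. The main test field.} Fix $e\in\R^d$ and let
\[
\psi(M,h)=\rho(M^{-1}h)\,M^{-T}e .
\]
For $|M|\le N$ it is supported in $|h|\le N$. For every matrix $A$, differentiating the identity $\psi(e^{sA}M,e^{sA}h)=e^{-sA^T}\psi(M,h)$ gives
\begin{equation}\label{inv}
\mathcal E_A\psi:=(AM)\cdot\nabla_M\psi+(Ah)\cdot\nabla_h\psi+A^T\psi=0 .
\end{equation}
Put $A_k=\nabla\sigma_k(y)$. Since $\sigma$ and $c$ are $C^1$, as $\eps\to0$ we have
\begin{equation}\label{small}
(\mathcal D_{\sigma_k}\psi)_k\to(\mathcal E_{A_k}\psi)_k=0,\qquad
\mathcal A\psi\to\mathcal E_{\nabla c(y)}\psi+\tfrac12\sum_k\big(\mathcal E_{A_k}^2-\mathcal E_{A_k^2}\big)\psi=0,
\end{equation}
uniformly for $y\in K$ and for the relevant $M,h$.

Next use \eqref{inv} with $A=\nabla u(X_t)$. It says that $(AM)\cdot\nabla_M\psi=-\cL^h_{Ah}\psi\equiv-\cT^h_{Ah}\psi$. Since $B_t$ is divergence free,
\begin{equation}\label{R}
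\cI_t(\mathcal V\psi)=\cI_t(\eps^{-1}\cT^h_R\psi),\qquad R(t,y,h)=v(y)-u(y-\eps h)-\eps\nabla u(y-\eps h)h .
\end{equation}

\medskip\emph{Step 3. The corrector.} For each $h$, let $g(\cdot,\cdot,h)$ solve $\partial_tg+L_yg=-R$ with $g(T)=0$. We have $R=\int v(t,y-\eps z)\,\mu_h(dz)$, where
\[
\mu_h=\delta_0-\big(\rho(z-h)+h\cdot\nabla\rho(z-h)\big)dz .
\]
The measure $\mu_h$ and its derivatives in $h$ have compact support, zero mass and zero first moments. Zero mass and continuity of translations give $\|\partial_h^\beta R\|_{q,p}=o(1)$ for every multi-index $\beta$. Taylor's formula, applied to a test function, gives $\|\partial^\beta_hR\|_{L^q_tW^{-2,p}_x}=O(\eps^2)$. Both bounds are locally uniform in $h$. By (F3),
\[
\|\partial^\beta_hg\|_{q,p}=O(\eps^2),\qquad \|\partial_t\partial^\beta_hg\|_{q,p}+\|\partial^\beta_hg\|_{L^q_tW^{2,p}_x}=o(1).
\]
The inequalities $\|\nabla g\|_p^2\le C\|g\|_p\|g\|_{W^{2,p}}$ and $\|g(0)\|_p^2\le2\|g\|_{2,p}\|\partial_tg\|_{2,p}$ then yield
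\begin{equation}\label{g}
\|\nabla_y\partial^\beta_hg\|_{q,p}=o(\eps),\qquad\|\partial^\beta_hg(0)\|_p=o(\eps).
\end{equation}
By the Sobolev embedding in $h$ and Minkowski's inequality, all these bounds remain true with $\sup_{|h|\le N}$ inside the norms. The same argument applies to $u(x)$, $v(y)-u(x)$ and $\eps\nabla u(x)$. Hence the functions of $(t,y)$
\begin{align*}
\gamma_\eps&=o_\eps+\sup_{|h|\le N}\Big(|v(y)-u(x)|+\eps|\nabla u(x)|+\eps^{-1}\sum_{|\beta|\le2}\big(|\partial^\beta_hg|+|\nabla_y\partial^\beta_hg|\big)\Big),\\
\Gamma_\eps&=1+\sup_{|h|\le N}\Big(|v(y)|+|u(x)|+\eps^{-2}\big(|g|+|\nabla_hg|\big)\Big)
\end{align*}
satisfy $\gamma_\eps=o(1)$ and $\Gamma_\eps=O(1)$ in $L^q(0,T;L^p(K))$. Here $o_\eps\to0$ is a constant that bounds the two quantities in \eqref{small}.

Define $\chi=\eps^{-1}\cT^h_g\psi$, that is, $\chi_i=\eps^{-1}g^j(\partial_{h_j}\psi_i-\partial_{h_i}\psi_j)$. Then
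\begin{equation}\label{cancel}
(\partial_t+L_y)\chi=-\eps^{-1}\cT^h_R\psi .
\end{equation}
The operators $\mathcal A-L_y$ and $(\mathcal D_{\sigma_k})_k$ have order at most two, contain at most one derivative in $y$, and have coefficients bounded uniformly in $\eps$. Therefore
\[
|\chi|+|(\mathcal A-L_y)\chi|+|(\mathcal D_{\sigma_k}\chi)_k|\le C\gamma_\eps .
\]
Moreover
\[
|\mathcal V\chi|\le C\big(|v(y)|+|u(x)|\big)\frac{|\nabla_yg|}\eps+C\big(|v(y)-u(x)|+\eps|\nabla u(x)|\big)\frac{|g|+|\nabla_hg|}{\eps^2}\le C\gamma_\eps\Gamma_\eps .
\]
Formula \eqref{ito}, integrated up to a.e.\ $t<\tau$, is valid for $\Theta=\chi$. To see this, approximate $g$ by smooth functions in the norms above, with $\eps$ fixed. All terms converge by H\"older's inequality, because $B\in L^{\bar q}_tL^{\bar p}_x$ and $|v||B|\in L^2$ on $[0,T]\times K$.

\medskip\emph{Step 4. Conclusion.} Apply \eqref{ito} to $\psi+\chi$. The singular terms \eqref{R} and \eqref{cancel} cancel. The drift and the diffusion coefficient of $\cI_t(\psi+\chi)$ are thus bounded by
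\[
b_t=C\int_{|h|\le N}(|B|\gamma_\eps\Gamma_\eps)(t,X_t+\eps h)\,dh,\qquad
m_t=C\int_{|h|\le N}(|B|\gamma_\eps)(t,X_t+\eps h)\,dh ,
\]
respectively. We integrate over the initial point $x_0$ of $X$. Since $X_t$ preserves volume, almost surely
\[
\int_D\int_0^\tau(b_t+m_t^2)\,dt\,dx_0\le C\int_0^T\!\!\int_K\big(|B|\gamma_\eps\Gamma_\eps+|B|^2\gamma_\eps^2\big)dy\,dt\to0 .
\]
Here we used that $|B|\gamma_\eps\to0$ in $L^2([0,T]\times K)$, by the choice of $\bar p,\bar q$. A continuous local martingale whose bracket tends to zero in probability tends to zero uniformly in probability. Hence
\[
1_{t<\tau}\big(\cI_t(\psi+\chi)-\cI_0(\psi+\chi)\big)\to0\quad\text{in }P\otimes dt\otimes dx_0\text{-measure}.
\]
The corrector disappears in the limit. Indeed $|\cI_t(\chi)|\le m_t$, and $\cI_0(\chi)\to0$ in $L^1_{loc}(dx_0)$ by \eqref{g}. Also $\cI_0(\psi)\to e\cdot B_0(x_0)$ in $L^1_{loc}$. Finally, since $\det M_t=1$,
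\[
\big|\cI_t(\psi)-e\cdot M_t^{-1}B_t(X_t)\big|\le C\int_{|h|\le N}|B_t(X_t+\eps h)-B_t(X_t)|\,dh .
\]
On $\{t<\tau\}$ the right side tends to zero in $L^1(dt\,dx_0)$, by preservation of volume and continuity of translations. By (F1), $M_t^{-1}B_t(X_t)\to J_t^{-1}B_t(\Phi_t)$ in measure.

We conclude that $J_t^{-1}B_t(\Phi_t)=B_0$ a.e.\ on the set $\{\sup_t(|\Phi_t|+|J_t|)<N\}$. Letting $N\to\infty$ gives \eqref{cauchy}.\qed

\subsection{Uniqueness in Theorem \ref{t:lps}}

Let $B$ be any weak solution and $\phi\in C_c^\infty$. Let $\tilde\Phi,\tilde J$ correspond to the coefficients $(v^n,\sigma^\delta)$ of Section \ref{ss:mom}, and put $A_t=(\tilde J_t^{-T}\phi)\circ\tilde\Phi_t^{-1}$. This smooth, compactly supported field solves
\[
dA+\cL_{v^n}A\,dt+\sum_k\cL_{\sigma^\delta_k}A\circ dW^k=0 .
\]
Its antisymmetric derivative is $F_t:=\nabla A_t-(\nabla A_t)^T=(\tilde J_t^{-T}F_0\tilde J_t^{-1})\circ\tilde\Phi_t^{-1}$, and $\cT_wA=Fw$.

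Let $\tau_k=\sigma_k-\sigma_k^\delta$. We have
\[
\cL_{\sigma_k}^2-2\cL_{\sigma_k}\cL_{\sigma^\delta_k}+\cL_{\sigma^\delta_k}^2=\cL_{\tau_k}^2+\cL_{[\sigma^\delta_k,\tau_k]} .
\]
Hence the It\^o product rule, justified by mollifying $B$, gives
\[
d(B,A)=(B,\cT_{v-v^n}A)\,dt+\sum_k(B,\cT_{\tau_k}A)\,dW^k+\tfrac12\sum_k\big(B,\cT^2_{\tau_k}A+\cT_{[\sigma^\delta_k,\tau_k]}A\big)dt .
\]
By \eqref{tight}, the supports of the $A_t$ lie in a fixed compact set with probability close to one, uniformly in $n,\delta$.

Fix $n$. By \eqref{moll} and the linear equations for the derivatives of the flow, for every $m$ and uniformly in $x$,
\[
\sup_t|\tilde J_t(x)|=O(1),\qquad \sup_t|\nabla\tilde J_t(x)|=O(1/\delta)\qquad\text{in }L^m(\Omega).
\]
On the other hand $|\tau|\le C\delta$ and $\sum_k|\cT^2_{\tau_k}A|\le C(\delta|F|+\delta^2|\nabla F|)$, while $\sum_k[\sigma^\delta_k,\tau_k]\to0$ locally uniformly. So the integrals of the two sums tend to zero in probability as $\delta\to0$. We choose $\delta=\delta_n\to0$ so fast that they also vanish as $n\to\infty$.

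By \eqref{V} and \eqref{LPS}, $v\in L^2_tL^r_x$ for some $r\in(2,\infty)$. H\"older's inequality and \eqref{mom} give
\[
\E\int_0^T\|\cT_{v-v^n}A\|_2^2\,dt\le C\|v-v^n\|_{2,r}^2\to0 .
\]
Therefore, for a.e.\ $t$,
\[
\int_D(J^n_t)^{-1}B_t(\Phi^n_t)\cdot\phi\,dx=(B_t,A_t)\to(B_0,\phi)\quad\text{in probability}.
\]
The integrands converge in measure by (F1). Their $L^{3/2}$ norms are bounded in probability by \eqref{mom} and \eqref{tight}. Hence $(J_t^{-1}B_t(\Phi_t),\phi)=(B_0,\phi)$ for every $\phi$, which is \eqref{cauchy}.\qed

\subsection{Proof of Corollary \ref{cor}}

(a) The functions $\theta_0\circ(\Phi^n_t)^{-1}$ converge boundedly in measure, so their limit solves \eqref{scalar}. If $\theta$ solves \eqref{scalar}, then $B=\theta e_{d+1}$ solves \eqref{eq} on $D\times\T$, with one more independent Brownian motion acting along $e_{d+1}$. Theorem \ref{t:un} then gives uniqueness.

(b) By Theorem \ref{t:ex}, $\Phi_t(Y_0)$ is a solution of the stated kind. Let $Y$ be any such solution. Take a smooth function $f=(f_k)$ of time with finitely many nonzero components, and let
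\[
e_t=\exp\Big(i\sum_k\int_0^tf_k\,dW^k+\frac12\int_0^t|f|^2ds\Big).
\]
Given $t$ and $\phi\in C_c^\infty$, solve on $[0,t]$ the problem
\[
\partial_s\phi^n+L\phi^n+\Big(v^n+i\sum_kf_k\sigma_k\Big)\cdot\nabla\phi^n=0,\qquad\phi^n(t)=\phi .
\]
Since $\dv v^n=0$, the energy estimate bounds $\|\nabla\phi^n\|_{2,2}$ uniformly in $n$. For bounded $g$, It\^o's formula and the bound on the densities give
\[
\big|\E[g(Y_0)e_t\phi(Y_t)]-\E[g(Y_0)\phi^n(0,Y_0)]\big|\le C\|v-v^n\|_{2,p}\|\nabla\phi^n\|_{2,2}\to0 .
\]
So the law of $(Y_0,W|_{[0,t]},Y_t)$ is the same for all such solutions. For $\Phi_t(Y_0)$ the last entry is a function of the first two. Hence $Y_t=\Phi_t(Y_0)$ almost surely.\qed

\section{Counterexamples}\label{s:ce}

We prove Theorem \ref{t:ce}. Suppose that $\theta$ solves \eqref{scalar} on a torus of dimension less than $d$, with drift $w$ and standard Brownian noise. Then $B=\theta e_d$ solves \eqref{eq} with $v=(w,0)$. For (a) and (b) it is thus enough to give scalar examples on $\T^2$ and $\T^3$. Each field below acts during a time shorter than $T$ and vanishes afterwards.

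\subsection{Exponents below two}

We use rotations of rectangles in the manner of Depauw \cite{De}. For the deterministic advection--diffusion equation, the same two thresholds were found by Moerschell and Sorella \cite{MSo}.

\emph{Step 1. The field.} The field $\nabla^\perp\max(|x_1|,|x_2|)^2$ on $[-1,1]^2$, extended by zero, is bounded and divergence free. Its flow is uniformly bi-Lipschitz on the square and equals $x\mapsto-x$ at time $2$. By an affine change of variables we obtain a \emph{half-turn} of any rectangle in any given time.

Let $S\subset\T^2$ be a dyadic square of side $2^{-n}$, with children $S_1,\dots,S_4$. Let $s_S$ equal $1$ on the left half of $S$, $-1$ on the right half, and $0$ elsewhere. Cut $S$ into four equal vertical strips, and let $R_S$ be the union of the middle two. The half-turn of $R_S$ exchanges $s_S$ and $\sum_is_{S_i}$.

Define the procedure $\mathsf P(S)$ recursively: a half-turn of $R_S$, then $\mathsf P(S_1),\dots,\mathsf P(S_4)$, then another half-turn of $R_S$. Each of the two half-turns lasts $\kappa4^{-n}(n+1)^{-5}$, where $\kappa$ is small, and has speed at most $C_\kappa2^n(n+1)^5$. The four subprocedures run either always simultaneously or always consecutively. In both cases $\mathsf P(S)$ lasts $\tau_n\le C\kappa4^{-n}(n+1)^{-4}$.

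Let $w$ be the field of $\mathsf P(\T^2)$. In the simultaneous version, for $q<2$,
\[
\int\|w\|_\infty^qdt\le C_\kappa\sum_n2^{n(q-2)}(n+1)^{5q}<\infty .
\]
In the consecutive version, for $p<2$,
\[
\|w(t)\|_p\le C_\kappa\sup_n2^{n(1-2/p)}(n+1)^5<\infty .
\]
Define $w^{N,+}$ by replacing each procedure $\mathsf P(S)$ of generation $N$ with rest, and $w^{N,-}$ by replacing it with a half-turn of $S$, keeping the duration. These fields are bounded, and $\|w^{N,\pm}-w\|_{1,1}\le C2^{-N}$. By downward induction on the generation, without noise $w^{N,\pm}$ carries $\theta_0:=s_{\T^2}$ to $\pm\theta_0$.

\emph{Step 2. The effect of the noise.} By mollification and weak compactness, equation \eqref{scalar} with drift $w^{N,\pm}$ and datum $\theta_0$ has a solution with $|\theta|\le1$. Its mean $\bar\theta$ satisfies
\[
\partial_t\bar\theta+w^{N,\pm}\cdot\nabla\bar\theta=\tfrac12\Delta\bar\theta,\qquad\|\nabla\bar\theta\|_{2,2}\le1 .
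\]
Let $\alpha_n=\alpha(n+1)^{-2}$, with $\alpha$ small. Put $\tilde s_S=s_S\min\{1,2^n\alpha_n^{-1}\operatorname{dist}(\cdot,\Gamma_S)\}$, where $\Gamma_S$ is the union of the boundaries of the four strips. Then $\|\tilde s_S-s_S\|_1\le C\alpha_n4^{-n}$ and $\|\nabla\tilde s_S\|_2^2\le C/\alpha_n$.

We build a test function $\phi$ that follows the noiseless solution. It starts from $\tilde s_{\T^2}$ and is transported by $w^{N,\pm}$, except for two resets in each square $S$ of generation $n<N$. After the first half-turn it is reset on $S$ to $\sum_i\tilde s_{S_i}$. Before the second it is reset to the image of $\pm\tilde s_S$ under the half-turn. Thus $\phi(\tau_0)=\pm\tilde s_{\T^2}$. Between resets $\phi$ is Lipschitz, because it vanishes on the boundaries of the turning rectangles.

The resets have total $L^1$ size at most $C\sum_n\alpha_n\le C\alpha$. A square of generation $n$ carries its own profile for a time at most $\tau_{n-1}$, where $\tau_{-1}:=\tau_0$. Hence
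\[
\int_0^{\tau_0}\|\nabla\phi\|_2^2\,dt\le C\sum_n4^n\tau_{n-1}/\alpha_n\le C\kappa/\alpha .
\]
Between resets $\frac d{dt}(\bar\theta,\phi)=-\frac12(\nabla\bar\theta,\nabla\phi)$. Choosing first $\alpha$ and then $\kappa$ small, we get for every $N$
\[
\pm(\bar\theta(\tau_0),\theta_0)\ge1-C\alpha-C\sqrt{\kappa/\alpha}\ge\tfrac12 .
\]
Weak-star limits as $N\to\infty$ give bounded solutions $\theta^\pm$ with drift $w$ and datum $\theta_0$. By the weak formulation, the means converge weakly at each time to weakly continuous limits. The last inequality therefore persists, and $\theta^+\ne\theta^-$. This proves (a).

\subsection{Unbounded solutions}

The idea is to concentrate mass before moving it and to spread it afterwards. This recursion is adapted from the deterministic construction of Bru\`e, Colombo and Kumar \cite{BCK}.

\emph{Step 1. The field.} Let $\mathsf C(x,r)\subset\T^3$ be the cube with centre $x$ and side $r$. For $n\ge0$ and small $\kappa$ set
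\[
K_n=n+2,\quad l_0=\tfrac12,\quad l_{n+1}=\frac{l_n}{K_n},\quad b_n=2^{-7(n+1)}l_{n+1},\quad \eps_n=4^{-n-1},\quad t_n=\kappa2^{-5n}b_n^2 .
\]
A \emph{task} of depth $n$ is a triple $(x,r,r')$ with $r,r'\in[2K_nb_n,l_n]$. Its purpose is to carry the mass in $\mathsf C(x,r)$ into $\mathsf C(x,r')$. Cut both cubes into $K_n^3$ equal cubes, with centres $x_i$ and $x_i'$ matched by the homothety. The task has three stages:
\begin{enumerate}
\item the tasks $(x_i,\,r/K_n,\,(1-\eps_n)b_n)$ of depth $n+1$, run simultaneously;
\item a \emph{move} of duration $t_n$, which translates each $\mathsf C(x_i,b_n)$ to $\mathsf C(x'_i,b_n)$ at constant speed;
\item the tasks $(x'_i,\,b_n,\,r'/K_n)$ of depth $n+1$, run simultaneously.
\end{enumerate}
The new triples are admissible because $2K_{n+1}b_{n+1}=b_n/64$. The duration of a task is the total duration of the moves it contains.

For a move we use a smooth divergence free field of size $O(l_n/t_n)$, namely the curl of a cut off linear potential. It is constant on each moving cube and supported in the concentric cubes of side $2b_n$. These are disjoint and lie in $\mathsf C(x,\max(r,r'))$, so simultaneous tasks do not interfere.

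Let $w$ be the field of the task $(0,l_0,l_0/2)$ of depth $0$, which lasts $\tau=\sum_n2^nt_n$. There are $2^n$ time intervals with moves of depth $n$, and in each of them $(l_0/l_{n+1})^3$ cubes move. Therefore
\[
\|w\|_{2,2}^2\le C\sum_n2^n\Big(\frac{b_n}{l_{n+1}}\Big)^3\frac{l_n^2}{t_n}\le\frac C\kappa\sum_nK_n^22^{-n}<\infty .
\]
We say that such an interval \emph{fails} if during it $W$ moves farther than $\eps_nb_n/2$ from its starting value. This has probability at most $Ce^{-2^n/(C\kappa)}$. For small $\kappa$, the event $\Omega_0$ that no interval fails has positive probability. If an interval does not fail, the stochastic flow carries each $\mathsf C(x_i,(1-\eps_n)b_n)$ into $\mathsf C(x_i',b_n)$.

\emph{Step 2. The solution.} Let $w^N$ consist of the moves of depth less than $N$. Let $\theta^N$ start from $\theta_0=1_{\mathsf C(0,l_0)}$ and be transported by the stochastic flow of $w^N$, with one exception. Consider each of the $2^N$ intervals occupied by tasks of depth $N$. If no earlier move of $w^N$ has failed, we freeze $\theta^N$ during this interval, and at its end we push $\theta^N dx$ forward by the homotheties $\mathsf C(x,r)\to\mathsf C(x,r')$. Then $\theta^N$ is adapted, nonnegative and of constant mass.

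As long as nothing has failed, $\theta^N$ is supported in the current cubes of the construction. Consider the product of $\|\theta^N\|_\infty$ and the total volume of these cubes. It grows only at moves, by a factor $(1-\eps_n)^{-3}$ at depth $n$. It stays bounded because $\sum_n2^n\eps_n<\infty$. Hence $\theta^N\le C2^{21n}$ during the moves of depth $n<N$, and this holds with $n=N$ during the frozen intervals. After a first failure at depth $n$, the bound $C2^{21n}$ persists. For every $m<\infty$ we obtain
\[
\sup_N\E\int_0^T\|\theta^N_t\|_\infty^mdt\le C_m+C_m\sum_n2^{21nm}\Big(\sum_{j\ge n}2^jt_j+2^ne^{-2^n/(C\kappa)}\Big)<\infty,
\]
since $t_j$ decays factorially.

In the weak formulation of \eqref{scalar} with drift $w^N$, the jumps produce an error $O(2^Nl_N)$, which tends to zero. The frozen intervals have total length tending to zero, so their contribution vanishes in $L^2(\Omega)$. Also $w^N\to w$ in $L^2_tL^2_x$. Thus a weak limit $\theta$ of the $\theta^N$ solves \eqref{scalar} with drift $w$, and it lies in every $L^m(\Omega\times[0,T]\times\T^3)$.

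On $\Omega_0$ and for $t>\tau$, $\theta_t$ has mass $l_0^3$ and is supported in a cube of side $l_0/2$. It therefore differs from the solution $\theta_0\circ\Phi_t^{-1}$, which is bounded by $1$. This proves (b).

\subsection{Failure of existence}

Let $\lambda=3d$. Choose a divergence free $U\in C_c^\infty((-2,2)^d;\R^d)$ equal to $\lambda(y_1,-y_2,0,\dots,0)$ on $[-1,1]^d$. For small $T_0$ and $t<T_0$ put
\[
v(t,x)=(T_0-t)^{-1/2}\,U\big(x/\sqrt{T_0-t}\big).
\]
Self-similar drifts, singular at the initial time instead, are also used in \cite{LZ}. We have $\|v(t)\|_p=C(T_0-t)^{(d/p-1)/2}$, which gives the stated integrability. By Theorem \ref{t:lps}, every weak solution agrees with the classical one before $T_0$.

Fix $t=T_0-s$ and $y\in(-1,1)^d$, and follow the characteristic backward from $(t,\sqrt s\,y)$. Let $Z_r$ be its position at time $T_0-se^r$ divided by $\sqrt{se^r}$, for $0\le r\le\log(T_0/s)$. Until it leaves $(-1,1)^d$, the process $Z$ is a diffusion with generator $\mathcal G=\frac12\Delta-(U(y)+y/2)\cdot\nabla$. Let
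\[
F(y)=e^{-(\lambda-1/2)y_2^2}\prod_i\cos(\pi y_i/2).
\]
A direct computation, using $y_i\sin(\pi y_i/2)\ge0$, gives $\mathcal GF\ge-(\lambda+2d)F$ in the cube. Moreover $0\le F\le1$, and $F$ vanishes on the boundary. By It\^o's formula, $Z$ stays in the cube with probability at least $F(y)(s/T_0)^{\lambda+2d}$.

On this event $\nabla v=\lambda(T_0-t')^{-1}\operatorname{diag}(1,-1,0,\dots,0)$ along the characteristic, for all $t'\le t$. Hence $B_t(\sqrt s\,y)=(T_0/s)^\lambda e_1$. Integrating in $y$, we find
\[
\E\|B_t\|_2^2\ge C^{-1}s^{d/2}\,s^{-2\lambda}\,s^{\lambda+2d}=C^{-1}s^{-d/2}.
\]
This is not integrable at $s=0$, which proves (c).\qed

\end{document}
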